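\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cF{\mathcal F}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\KC{\mathsf C}
\newcommand\eps{\varepsilon}
\newcommand\coP{\overline{P_3}}
\DeclareMathOperator{\wpn}{wpn}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ent}{Ent}

\title{The Chromatic Number of a Typical $H$-free Graph when $H$ is Triangle-Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Yuditsky proved that if $H$ is a tree, or a cycle other than $C_6$, then almost every graph with no induced copy of $H$ satisfies $\chi=\omega$. We settle the question for every triangle-free $H$: the conclusion holds precisely when $H$ is not $C_6$. We also show that almost every graph with no induced $C_6$ satisfies $1.001\,\omega\le\chi\le(\frac12+o(1))\frac{\omega^2}{\ln^2\omega}$. The upper bound improves their bounding function by a logarithmic factor.
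\end{abstract}

\section{Overview}

The chromatic number $\chi(G)$ of a graph is at least its clique number $\omega(G)$. Forbidding an induced subgraph rarely forces the two to be equal for all graphs, but it often does so for nearly all of them.

\begin{definition}
We call $G$ {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. A property holds for {\em almost every} $H$-free graph if the proportion of the $H$-free graphs on $[n]=\{1,\dots,n\}$ which have it tends to one.
\end{definition}

Reed and Yuditsky \cite{RY} showed that almost every $H$-free graph has $\chi=\omega$ when $H$ is a tree or a cycle other than $C_6$. They noted that their method also covers the critical graphs of Balogh and Butterfield \cite{BB}. For $C_3$, $C_4$ and $C_5$ the result goes back to Erd\H{o}s, Kleitman and Rothschild \cite{EKR} and to Pr\"omel and Steger \cite{PS91,PS92}. For $C_6$, Reed and Yuditsky obtained $\chi\le(1+o(1))\omega^2/\log\omega$, which leaves open whether $C_6$ really is an exception. We prove the following two theorems.

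\begin{theorem}\label{main}
Let $H$ be a triangle-free graph with at least two vertices. Almost every $H$-free graph $G$ satisfies $\chi(G)=\omega(G)$ if and only if $H$ is not $C_6$.
\end{theorem}

\begin{theorem}\label{six}
Almost every $C_6$-free graph $G$ satisfies
\[
1.001\,\omega(G)\le\chi(G)\le\Big(\frac12+o(1)\Big)\frac{\omega(G)^2}{\ln^2\omega(G)}.
\]
\end{theorem}

In particular, Theorem \ref{main} applies to all forests and all bipartite graphs other than $C_6$. Theorem \ref{six} supplies its ``only if'' half. It does not determine the best bounding function for $C_6$, a question we return to in Section \ref{open}.

In Sections \ref{covers} and \ref{incomp} we describe the partitions of $H$ which we need, and reduce the ``if'' half of Theorem \ref{main} to two statements. We prove these in Sections \ref{structure} and \ref{colouring}. We prove Theorem \ref{six} in Section \ref{secsix}.

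\subsection{Why a Different Approach?}

The proofs in \cite{RY} start from exact descriptions of typical $H$-free graphs \cite{BB,R,RYT}. Each says that there is a partition whose parts, by themselves, certify that $H$ is absent. Norin and Yuditsky \cite{NY2} showed that such partitions do not exist for every $H$.

We do not look for one. Starting from the rough structure theorem of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, we show that a typical $H$-free graph consists of a bounded exceptional set and some perfect parts, between which the edges behave randomly. This is enough to colour it.

We borrow three ideas. Our first choice of the exceptional set follows \cite{ABBM}. We express our counting arguments through Kolmogorov complexity, as Norin and Yuditsky do in \cite{NY1}. We merge colour classes from different parts using Hall's theorem, as in \cite{RY}.

\section{Partitioning a Triangle-Free Graph}\label{covers}

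We write $E_t$ for a stable set on $t$ vertices and $+$ for disjoint union. Until Section \ref{secsix}, all copies of graphs are induced. A set is {\em homogeneous} if it is a clique or is stable. A {\em triple} is a copy of $P_3$ or $\coP$, so a graph with no triple is homogeneous. The $P_3$-free graphs are the disjoint unions of cliques, and the $\coP$-free graphs are the complete multipartite graphs. The $P_4$-free graphs, or {\em cographs}, are perfect.

Fix a triangle-free graph $H\ne C_6$. Let $l=\wpn(H)$ be its {\em witnessing partition number}: the largest $l$ such that, for some $s$, there is no partition of $H$ into $s$ stable sets and $l-s$ cliques. If $l\le1$ then $H$ can be partitioned into two cliques, and into a clique and a stable set. It is then an induced subgraph of $P_4$, and every $H$-free graph is perfect. So we assume that $l\ge2$. We put $h=2l+2$ and $E=E_h$, and write $K^-$ for $K_{l+1,l+1}$ minus an edge.

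\begin{lemma}\label{hstar}
$H$ is an induced subgraph of a triangle-free graph $H^*$ on $h$ vertices with a perfect matching, two of whose edges induce a $P_4$. If $H^*\ne H$, then $H^*$ has a vertex of degree one, is not $P_4+K_2$, and is bipartite if $H$ is.
\end{lemma}

\begin{proof}
We can partition $H$ into $l+1$ cliques. Suppose first that $H$ has $h$ vertices, so that these form a perfect matching. If we cannot take $H^*=H$, then any two edges of any perfect matching induce $2K_2$ or $C_4$. Let $aa',bb',cc'$ lie in a perfect matching, and let $ab',a'b,bc',b'c$ be edges. Replacing $bb',cc'$ by $bc',cb'$ shows that $ac'$ and $a'c$ are edges. Hence every component of $H$ is a balanced complete bipartite graph. Deleting any stable set then leaves a stable set of size $l+1$. So $H$ has no partition into a stable set and $l$ cliques, contrary to the choice of $l$.

Otherwise, add leaves, isolated edges and perhaps an isolated vertex, to obtain a graph which is partitioned into $l$ edges and a vertex $v$. Add a neighbour $v'$ of $v$. If $v$ was isolated, also join $v'$ to one other vertex. This gives the required graph, unless the result is $P_4+K_2$. In that case $H$ is an induced subgraph of $P_3+K_2$ or $2K_2+K_1$. We then use $P_6$, or the tree obtained by adding a leaf at each vertex of $P_3$, respectively.
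\end{proof}

An $H$-free graph is $H^*$-free, and $H^*\ne C_6$. We say that $(J_1,\dots,J_i)$ {\em covers} if $H^*$ can be partitioned into induced subgraphs of $J_1,\dots,J_i$ and $l-i$ cliques.

\begin{lemma}\label{cov}
The following statements hold.
\begin{itemize}
\item[(a)] If $l\ge3$ or $H^*$ is bipartite, then $(E,\dots,E)$, with $s$ entries, covers for $2\le s\le l$.
\item[(b)] Either $(\coP,\coP)$ covers or $H^*$ is bipartite. If $H^*$ is bipartite and $l\ge3$, then $(E,E_2,E_2)$ covers.
\item[(c)] Suppose that $(E,T)$ covers for neither triple $T$. Then $H^*$ is bipartite, and if $l=2$ then $H$ is $K_{3,3}$ minus a matching.
\item[(d)] $(P_4)$ covers. So does $(P_4,E)$, unless $H=K^-$, in which case $(C_4,E)$ and $(E_3,E)$ cover.
\item[(e)] $(P_3,\coP)$ covers. If $l\ge3$, so does $(P_3,\coP,E)$.
\item[(f)] Unless $H=P_4+K_2$, one of $(P_3,P_3)$ and $(E,P_3)$ covers.
\item[(g)] For each $s\le2$ there are both an adjacent and a nonadjacent pair $u,v$ such that $H^*-u-v$ can be partitioned into $s$ stable pairs and $l-s$ edges.
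\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $l\ge3$. For $s\ge3$ we need that a triangle-free graph on $2s+2$ vertices is $s$-colourable. Removing stable pairs reduces this to $s=3$. There we use Brooks' theorem if all degrees are at most three. Otherwise we give one colour to four neighbours of a vertex, and two colours to the rest.

For $s=2$ we need that a triangle-free graph on eight vertices has a clique whose deletion leaves a bipartite graph. This is clear if all degrees are at most two. Otherwise let $v$ have maximum degree, and let $W$ be its set of non-neighbours. If $W$ is the union of a clique and a stable set, delete that clique. If not, $W$ induces $C_4$ or $2K_2$, and $v$ has just three neighbours $a,b,c$. Deleting $v$ and $a$ works, unless $W$ induces $2K_2$ and $W\cup\{b,c\}$ contains a five-cycle through $b$ and $c$. So we may assume that $W$ induces $2K_2$, and that each two of $a,b,c$ have a common neighbour in $W$. As all degrees are at most three, these common neighbours are distinct and the fourth vertex of $W$ has degree one. Delete the edge of $W$ which avoids that vertex.

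For the other parts, call an induced path $xx'y'y$ {\em removable} if $xx'$ and $y'y$ lie in a perfect matching, and call the other edges of this matching {\em outer}. Fix such a path and matching.

(b) The set $\{x,y',y\}$ induces $\coP$. So $(\coP,\coP)$ covers unless $x'$, and by symmetry $y'$, has a neighbour on every outer edge. In that case the stable sets $N(x')$ and $N(y')$ contain all the vertices. For the second statement, repartition four edges of the matching according to the two sides.

(c) If an end $u$ of an outer edge $uu'$ misses both $x$ and $y$, then $\{x,y,u\}$ is stable and $\{x',y',u'\}$ is a triple. So every outer edge joins $N(x)$ to $N(y)$, and $H^*$ is bipartite with sides $N(x)\cup\{y\}$ and $N(y)\cup\{x\}$. If $l=2$ this is $K_{3,3}$ minus a matching. It has no vertex of degree one, so it is $H$.

(d) The claims about $(P_4)$ and $K^-$ are immediate. Since $P_4$ contains both triples, we may assume that $H^*$ is as in the proof of (c). If $H^*\ne K^-$, there are nonadjacent vertices $a\in N(x)$ and $b\in N(y)$. The outer edges and $x'y'$ form a perfect matching of $H^*-x-y$. Let $aa'$ and $b'b$ belong to it. We put $\{a,b\}$ in $E$. If $a'b'$ is an edge, we use the path $xb'a'y$. If not, then as $H^*\ne C_6$ this matching has a third edge $ww'$, with $w\in N(x)$. We use the path $a'yw'b'$ and the edge $xw$ if $b'w'$ is an edge, and otherwise the path $b'xww'$ and the edge $ya'$.

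(e) Suppose that $(P_3,\coP)$ does not cover. Note that $\{x',y',y\}$ induces $P_3$ and $\{x,y',y\}$ induces $\coP$. So, for every removable path, each end has a neighbour on every outer edge, while the inner vertices have none. Let $uu'$ be an outer edge with $u$ adjacent to $x$. Then $u'uxx'$ is removable, and $x$ is an inner vertex of it. This is contradictory if there is a second outer edge. If there is not, it forces $H^*=C_6$. The second statement follows from (b) and (c), since each triple contains both an edge and a non-edge.

(f) If $x$ has a neighbour $u$ on an outer edge $uu'$, use the paths $u'ux$ and $x'y'y$. The same works for $y$. Otherwise, if $x'$ or $y'$ has such a neighbour $u$, use $\{x,y,u'\}$ and $\{x',y',u\}$. Otherwise the path is a component of $H^*$. If $l\ge3$, split two outer edges into two stable pairs, and add $x$ and $y$ to one of them. If $l=2$ then $H=H^*=P_4+K_2$.

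(g) Deleting $\{x,x'\}$ or $\{x,y\}$ leaves a perfect matching, any two edges of which can be split into two stable pairs. This handles $s=0$ and $s=2$. For $s=1$, delete $\{x',y'\}$ or $\{x,y'\}$.
\end{proof}

\section{Incompressible Graphs and their use in Colouring}\label{incomp}

We write $\KC(A\mid B)$ for the Kolmogorov complexity of $A$ given $B$, which is the length of a shortest description of $A$ from $B$ (see \cite{LV}). We use only three facts. Fewer than $2^t$ objects have complexity below $t$. An element of a set of size $M$ is described by an algorithm listing the set and $\log M$ further bits. Descriptions can be concatenated at logarithmic cost. Here $\log$ has base two.

Our arguments concern sequences of graphs whose order $n$ tends to infinity, and we pass to subsequences without comment. So each quantity we meet is either $o(n)$ or $\Omega(n)$, and is either bounded or tends to infinity. When we choose an object with some property, we take the lexicographically first. It is then computable from the data used to define it.

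Let $\cF_n$ be the set of $H$-free graphs on $[n]$, and put $\mu=1-1/l$ and $m=n/l$. A graph is {\em $U(k)$-free} if it has no disjoint vertex sets $A,B$ such that $|B|=k$ and every subset of $B$ is the neighbourhood in $B$ of a vertex of $A$.

\begin{theorem}[\cite{ABBM}, Theorems 1 and 2]\label{abbm}
There are $k$ and $0<\eps<1$ with the following properties. For large $n$, we have $\log|\cF_n|\le\mu n^2/2+n^{2-\eps}$, and at most $2^{n^{2-\eps}}$ graphs on $[n]$ are $U(k)$-free. Almost every $H$-free graph has $l$ disjoint vertex sets which induce $U(k)$-free graphs and cover all but $n^{1-\eps}$ vertices.
\end{theorem}

Call an $H$-free graph on $[n]$ {\em typical} if it has such sets and $\KC(G)\ge\log|\cF_n|-\log n$. Almost every $H$-free graph is typical. A {\em frame} is a family of $l$ such sets covering all but $2n^{1-\eps}$ vertices. Put $\delta=\eps/10$ and
\[
\kappa=\min\Big\{2,\ \liminf_{n\to\infty}\frac{\log|\cF_n|-\mu n^2/2}{m\log m}\Big\}.
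\]
The definition of $l$ shows that $\kappa\ge0$.

\begin{definition}
An $H$-free graph $G$ with $n$ vertices, labelled by elements of $[2n]$, is {\em incompressible} if it has a frame and
\begin{itemize}
\item[(I1)] $\KC(G)\ge\mu n^2/2+(\kappa-o(1))m\log m$,
\item[(I2)] $\KC(G\mid G-X)\ge|X|\mu n-O(n^{1-\delta})$ for every vertex set $X$ of bounded size.
\end{itemize}
\end{definition}

We prove the next two theorems in Sections \ref{structure} and \ref{colouring}, respectively. In each, the conclusion holds along some subsequence of any sequence satisfying the hypothesis.

\begin{theorem}\label{extend}
An incompressible graph can be extended to an $H$-free graph on $y$ given new vertices in at least $2^{y(\mu n-o(n^{1-\delta}))}$ ways, for every $y\ge1$.
\end{theorem}

\begin{theorem}\label{colour}
A graph which is typical and incompressible satisfies $\chi=\omega$.
\end{theorem}

\begin{corollary}
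Almost every $H$-free graph satisfies $\chi=\omega$.
\end{corollary}

\begin{proof}
By Theorem \ref{colour}, it is enough to show that every sequence of typical graphs $G$ is incompressible. Let $Y$ be a largest set of size $y\le n^{1-\delta}$ such that
\begin{equation}\label{peel}
\KC(G\mid G-Y)\le y(\mu n-n^{1-\delta}),
\end{equation}
taking $Y=\emptyset$ if there is none. Let $G'=G-Y$. Theorem \ref{abbm} gives
\[
\mu n^2/2\le\mu(n-y)^2/2+n^{2-\eps}+y(\mu n-n^{1-\delta})+O((y+1)\log n),
\]
so $y=O(n^{1-9\delta})$. The maximality of $Y$ now shows that $G'$ satisfies (I2). It satisfies (I1) because $\mu n^2/2-y(\mu n-n^{1-\delta})\ge\mu(n-y)^2/2$, and it inherits a frame. So $G'$ is incompressible.

Suppose that $y\ge1$. By Theorem \ref{extend}, $G'$ extends to at least $M$ members of $\cF_n$, for some integer $\log M=y(\mu n-o(n^{1-\delta}))$. At most $|\cF_n|/M$ graphs on $[n]\setminus Y$ do so. Hence $\KC(G')\le\log|\cF_n|-\log M+O(y\log n)$. With (\ref{peel}) this gives $\KC(G)\le\log|\cF_n|-(1-o(1))yn^{1-\delta}$, although $G$ is typical. So $G=G'$.
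\end{proof}

\section{The Proof of Theorem \ref{extend}}\label{structure}

Let $G$ be incompressible, with frame $U_1,\dots,U_l$. By a {\em partition} we now mean a partition $(B,V_1,\dots,V_l)$ of $V(G)$ in which $B$ is bounded and $|V_j\triangle U_j|=O(n^{1-\eps/3})$ for each $j$. Its {\em parts} are the graphs $G_j=G[V_j]$. A {\em cross pair} is a pair of vertices in different parts. For a set $X$ disjoint from $B$, let $\cost(X)$ be the complexity of $(G_1,\dots,G_l)$, given $G-X$ and the partition.

\subsection{The Edges Between the Parts}

\begin{lemma}\label{first}
Every partition has $|V_j|=m+o(n^{1-\delta})$, and can be described from $G-X$ by $o(n^{1-\delta})$ bits if $X$ is bounded. For every $\beta>0$ there is a partition in which $\cost(X)\le\beta n$ whenever $|X|\le h$.
\end{lemma}

\begin{proof}
The frame, the graphs $G[U_j]$ and the edges at uncovered vertices take $O(n^{2-\eps})$ bits. At most $\mu n^2/2-\frac12\sum_j(|U_j|-m)^2$ pairs join different sets $U_j$. So (I1) gives $|U_j|=m+O(n^{1-\eps/2})$. It also gives the following, when these pairs are made edges independently with probability $\frac12$.
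\begin{quote}
$(*)$ An event which holds for $G$, and is specified by $O(n\log n)$ bits, has probability at least $2^{-O(n^{2-\eps})}$.
\end{quote}
Thus a $U(k)$-free set cannot meet two of the $U_j$ in $n^{1-\eps/3}$ vertices each. So the first frame of $G-X$ agrees with ours, up to order, on all but $O(n^{1-\eps/3})$ vertices. The first statement follows.

Take $\alpha$ small in terms of $\beta$. Let $B$ be a maximal set such that, for every $j$, the neighbourhoods in $U_j$ of any two of its members differ in at least $\alpha n$ vertices. We claim that $B$ is bounded. If not, it has a homogeneous subset $B_0$ of huge constant size. Call an $h$-subset $Z$ of $B_0$ {\em good for $j$} if $U_j\setminus B_0$ contains $\Omega(n)$ disjoint homogeneous sets $Q$, in each of which every subset of $Z$ is the neighbourhood in $Z$ of exactly $h$ vertices.

If $N$ is a large constant, then any $N$ vertices of $B_0$ include a set which is good for $j$. Indeed, even after deleting $\alpha n/2$ vertices of $U_j$, a random sample shows that some $O(\alpha^{-1}\log N)$ vertices of $U_j$ distinguish their neighbourhoods. By Sauer's lemma and Ramsey's theorem, these neighbourhoods shatter a homogeneous set $Q$ of size $h2^h$. Then $Q$ has the required property for some $Z$. We find $\Omega(n)$ disjoint such sets greedily, and apply the pigeonhole principle.

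By Ramsey's theorem, some $Z$ is good for every $j$. For each $j$ take $q=\Omega(n)$ of its sets $Q$, all cliques or all stable, where $q$ is prime. Index them by the residues modulo $q$. The $q^2$ transversals $(a+jb)_{j\le l}$ pairwise share at most one set. So by $(*)$, every pattern of edges between the sets occurs on some transversal. Since $H$ can be partitioned into $l+1$ homogeneous sets of any prescribed kinds, we find $H$ in $G$. This proves the claim.

Each $x\notin B$ has, for some $j$, a neighbourhood in $U_j$ within $\alpha n$ of that of a vertex of $B$. Put $x$ in $V_j$. By $(*)$, only $O(n^{1-\eps/3})$ vertices of $U_i$ have this property for some $j\ne i$. So we obtain a partition, and the bound on the cost holds if $\alpha$ is small enough.
\end{proof}

\begin{lemma}\label{local}
Let $X$ be a bounded set disjoint from $B$. Choose the cross pairs meeting $X$ at random, and keep the rest of $G$ fixed. An event which holds for $G$, and is specified from the rest of $G$ and the partition by $O(\log n)$ bits, has probability at least $2^{-\cost(X)-O(n^{1-\delta})}$.

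In particular, take $q$ disjoint bounded sets, specified in this way and lying in parts which $X$ does not meet, and prescribe how each is to be joined to $X$. There is a constant $\rho>0$, depending only on the sizes of $X$ and of these sets, with the following property. If $\cost(X)\le\rho q$ and $q/n^{1-\delta}\to\infty$, then at least $\rho q$ of the sets are joined to $X$ as prescribed.
\end{lemma}

\begin{proof}
At most $|X|\mu n+o(n^{1-\delta})$ cross pairs meet $X$. Everything else can be described from $G-X$ by $\cost(X)+o(n^{1-\delta})$ bits. So the first statement follows from (I2), and the second from the first and the Chernoff bound.
\end{proof}

Put $\gamma=\delta/(40l^2)$. Let $\rho$ be the constant above for sets of size at most $h$, and let $\beta=\rho\gamma/2$. A partition is {\em admissible} if $\cost(X)\le\beta n$ whenever $|X|\le h$. Fix such a partition. A part {\em offers} a graph $J$ if it contains $\gamma n/2$ disjoint copies of $J$. Applying Lemma \ref{local} to one part at a time, we obtain:

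\begin{observation}\label{complete}
Let $W_1,\dots,W_l$ partition $H$ or $H^*$. Suppose that some of the $W_j$ are embedded in the corresponding parts, with the correct edges between them. Then some remaining part $G_j$ does not offer $W_j$.
\end{observation}

We use this whenever we appeal to Lemma \ref{cov}. Every part offers $K_2$ or $E$. By Lemma \ref{cov}(a), if $l\ge3$ then at most one part offers $E$. So the covers in Lemma \ref{cov}(d) and (e) suit whatever the other parts offer.

By Lemma \ref{cov}(d), each part is a cograph, or else $H=K^-$ and the complement of the part has no triangle and no $2K_2$. A graph with no triangle and no $2K_2$ is either a {\em chain graph} (a bipartite graph with nested neighbourhoods on each side), or a blow-up of $C_5$ together with isolated vertices \cite{CGTT}. We call cographs, and the complements of these graphs, {\em simple}.

Two vertices are {\em twins} if they have the same neighbours apart from each other. Recall that a cograph is represented by its cotree. The leaves are the vertices, and the inner nodes are alternately unions and joins. The {\em threshold graphs} are those built by repeatedly adding an isolated or a dominating vertex. They contain no $2K_2$, $P_4$ or $C_4$.

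\begin{lemma}\label{simple}
Let $J$ be a simple graph with $p=m+o(n)$ vertices.
\begin{itemize}
\item[(a)] If $J$ has disjoint sets of twins of sizes $t_1,t_2,\dots$, then $\KC(J)\le p\log p-\sum t_i\log t_i+O(n)$.
\item[(b)] If $\KC(J)=(1-o(1))m\log m$, then there are $2^{o(n)}$ ways to add a vertex to $J$ and keep it simple.
\item[(c)] If $X$ is bounded and $|X|\ge2$, then $\KC(J\mid J-X)=O(n\log|X|)$, with an absolute implied constant.
\item[(d)] There is a constant $D$ such that a cograph with more than $D$ twin classes contains $hK_2$, or its complement, or every threshold graph on $h$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
A simple graph is determined by an ordering of its vertices and $O(p)$ further bits. We use a plane drawing of the cotree, the nesting order, or the at most six twin classes. Permuting twins does not change the graph, and this gives (a).

For (b), we may also permute the children of a node of a cotree, so each node has $o(n)$ children. A vertex is added to a cograph by choosing a node, a set of its children and $O(1)$ further bits. If $J$ is the complement of a chain graph, its twin classes have size $o(n)$. The non-neighbours of the new vertex then form an initial segment of the classes on one side, together with part of one more class. An extension with at most six twin classes is ruled out by (a).

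There are only $2^{O(p\log p)}$ simple graphs on $p$ vertices, so they are all $U(k')$-free for some absolute $k'$. By Sauer's lemma, the vertices of $J-X$ have $|X|^{O(1)}$ different neighbourhoods in $X$. This gives (c).

In (d), the cotree has at least $D$ inner nodes. So it has a long path, which gives the threshold graphs, or a node with $h$ children which are not leaves, which gives $hK_2$ or its complement.
\end{proof}

Let $\kappa_j\in[0,1]$ be the limit of $\KC(G_j)/(m\log m)$. Everything but the cross pairs takes $\sum\KC(G_j)+O(n)=O(n\log n)$ bits. So the argument giving $(*)$ now yields
\begin{equation}\label{sum}
\kappa_1+\dots+\kappa_l\ge\kappa,\qquad |V_j|=m+O(\sqrt{n\log n}),
\end{equation}
and the following sharper statement about the cross pairs.
\begin{quote}
$(**)$ An event which holds for $G$, and is specified by $O(n\log n)$ bits, has probability at least $2^{-O(n\log n)}$.
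\end{quote}
In particular, take families of $q_1$ and $q_2$ disjoint bounded sets, such that no part meets both families. If $q_1q_2/(n\log n)\to\infty$, then some set of the first is joined to some set of the second in any prescribed way.

\subsection{The Structure of the Parts}

Call a part {\em tame} if it is $P_3$-free or $\coP$-free. Call it {\em wild} if it is neither tame nor a cograph with at most $D$ twin classes.

\begin{lemma}\label{lower}
If some part is wild, or $H$ is $K_{l+1,l+1}$ minus a matching, then $\kappa\ge1$. If some part contains $hK_2$ or its complement, then $\kappa\ge\frac12$.
\end{lemma}

\begin{proof}
Deleting $l-1$ cliques from $K_{l+1,l+1}$ minus a matching leaves a $2K_2$, $P_4$ or $C_4$. So for such $H$, every graph with a partition into a threshold graph and $l-1$ cliques is $H$-free. There are $2^{(1-o(1))m\log m}$ threshold graphs on $m$ vertices, so $\kappa\ge1$.

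In general, let $\mathcal T$ be a class of graphs such that every triangle-free induced subgraph, on at most $h$ vertices, of a member of $\mathcal T$ appears in $G_j$. Take a member of $\mathcal T$, and a clique or stable set for each other part, according to what that part offers. Join them arbitrarily. By Observation \ref{complete}, the result is $H$-free. Taking perfect matchings or their complements for $\mathcal T$ proves the second statement.

If $G_j$ is wild, we may assume that it is a cograph, and it contains both triples. According to the outcome of Lemma \ref{simple}(d), take the disjoint unions of cliques, the complements of star forests, or the threshold graphs. In the second case the triangle-free induced subgraphs lie in $C_4$ or $\coP$. Each of these classes has $2^{(1-o(1))m\log m}$ members on $m$ vertices.
\end{proof}

Let $\tau_j$ be the largest number of disjoint triples in $G_j$. Deleting such a family leaves a homogeneous set $L_j$, the {\em core}. A {\em star} in $G_j$ consists of a {\em centre} $z\in V_j\setminus L_j$ and four vertices of $L_j$, its {\em tips}, exactly two of which are adjacent to $z$. Every star contains both triples. A {\em system} is a family of stars with disjoint sets of tips. Its {\em load} is the largest number of its stars with a common centre.

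\begin{lemma}\label{stars}
Suppose that $\tau_j<\gamma n$.
\begin{itemize}
\item[(a)] If a largest system of load at most $s$ in $G_j$ has $t$ stars, then
\[
\kappa_j\le\frac{\log(n/s)}{\log n}+\frac{4t+6\tau_j}{m}+o(1).
\]
\item[(b)] If another part $G_i$ has $\tau_i<\gamma n$ and has a system of $\gamma n$ stars with load at most $s$, then every system in $G_j$ has $O(s\log n)$ stars.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $G_j$ is a cograph or the complement of a chain graph. Complementing a cograph if necessary, we may also assume that $L_j$ is a clique. The sets of non-neighbours in $L_j$ of the other vertices form a laminar family. For complements of chain graphs this is immediate. In a cograph, if $a$ misses $z$ but not $z'$, $b$ misses $z'$ but not $z$, and $c$ misses both, then $zbaz'$ or $caz'z$ would be an induced path.

At most $n/s$ centres are used $s$ times. By maximality, every other vertex of $V_j\setminus L_j$ has at most one neighbour, or at most one non-neighbour, among the vertices of $L_j$ which are not tips. Discard these at most $3\tau_j$ vertices of $L_j$, and the tips. By laminarity, what remains of $L_j$ splits into at most $n/s+1$ sets of twins, and it misses at most $4t+6\tau_j$ vertices of $V_j$. Apply Lemma \ref{simple}(a) and convexity.

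(b) Take a system of $t$ stars in $G_j$, and consider one of them, with centre $z$. For a star of the system in $G_i$, with centre $z'$, use Lemma \ref{cov}(g) to choose a pair $u,v$ which is adjacent precisely if $zz'$ is an edge. Choose the partition of $H^*-u-v$ into pairs $W_1,\dots,W_l$ to suit the two cores and what the other parts offer. Map $u,v$ to $z,z'$. Map $W_j$ and $W_i$ to tips of the two stars, so that the edges within each part are correct.

Apply Lemma \ref{local} to $\{z\}$ and the images of $W_i$, conditioning on the pairs from $z$ to the centres. For $\Omega(n)$ stars of $G_i$, the vertex $z$ is joined correctly to the image of $W_i$. Among these are $\Omega(n/s)$ stars with distinct centres. For each of them, six cross pairs remain to be checked: those from the image of $W_j$ to $z'$ and the image of $W_i$. By Observation \ref{complete}, they are never all correct.

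In this way we obtain $\Omega(tn/s)$ disjoint sets of six cross pairs. They are determined by the cross pairs at the centres in $G_j$, and include none of those pairs. So the event that all of them fail has probability $2^{-\Omega(tn/s)}$. Now $(**)$ gives $t=O(s\log n)$.
\end{proof}

A tame part has no stars. So if it has $\tau_j<\gamma n$, then $\kappa_j\le6\tau_j/m+o(1)$.

\begin{lemma}\label{three}
In an admissible partition every part is perfect, and one of the following holds.
\begin{itemize}
\item[(i)] No part is wild.
\item[(ii)] Exactly one part $G_i$ has $\tau_i\ge\gamma n$, and the others are tame. Either $\kappa_i=1$, or deleting a bounded set makes $G_i$ tame.
\item[(iii)] Some part $G_i$ has $\kappa_i=1$ and $\tau_i\ge n^{0.9}$, and the others are homogeneous.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that some part is wild, so that $\kappa\ge1$. We prove (ii) or (iii), with the wild part as $G_i$ and with $\kappa_i>0$. This also proves that the parts are perfect, since an imperfect simple graph is wild and has at most six twin classes.

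Suppose first that some $\tau_i\ge\gamma n$. Then $G_i$ offers a triple, so the other parts are tame by Lemma \ref{cov}(e). Thus $G_i$ is the wild part, and the same argument shows that $\tau_j<\gamma n$ for $j\ne i$. Hence $\kappa_j\le6\gamma l$ for $j\ne i$, and $\kappa_i>0$ by (\ref{sum}).

If $\kappa_i<1$, then some other part $G_j$ has $\kappa_j>0$. It therefore contains $\Omega(n)$ disjoint copies of one triple. Let $X$ be the union of $r$ disjoint copies of the other triple in $G_i$. None of these is joined to any of the copies in $G_j$ in the way that would complete a cover from Lemma \ref{cov}(e). This event has probability $2^{-\Omega(rn)}$, while $\cost(X)=O(n\log(3r))$ by Lemma \ref{simple}(c). So $r$ is bounded, by Lemma \ref{local}, and (ii) holds.

Now suppose that every $\tau_j<\gamma n$. Some $\kappa_i$ is at least $1/l$. By Lemma \ref{stars}(a), $G_i$ has a system of $\gamma n$ stars with load at most $n^{1-1/(2l)}$. By Lemma \ref{stars}(b), systems in the other parts have $o(n)$ stars. Lemma \ref{stars}(a), with $s=n$, then gives $\kappa_j\le6\gamma l$ for $j\ne i$. So $\kappa_i\ge1-6\gamma l^2$. A third application shows that $G_i$ has a system of $\gamma n$ stars with load at most $n^{\delta/2}$. Thus $G_i$ has $q=\gamma n^{1-\delta/2}$ disjoint copies of each triple.

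Let $j\ne i$. By $(**)$ and Lemma \ref{cov}(e), we have $\tau_j\le n^\delta$. By Lemma \ref{stars}(b), each vertex of $G_j$ has $O(n^\delta)$ neighbours or $O(n^\delta)$ non-neighbours in $L_j$. So a triple in $G_j$ has cost $O(n^\delta\log n)$. By Lemma \ref{local}, it is joined in any prescribed way to one of the $q$ copies of the other triple in $G_i$. This is impossible by Lemma \ref{cov}(e). So $G_j$ is homogeneous, $\kappa_j=0$, and (iii) holds.
\end{proof}

\subsection{Smooth Partitions}

Call a partition {\em smooth} if $\KC(G_j\mid G_j-X)=o(n)$ for each $j$, uniformly over the sets $X$ of any fixed size. Tame parts have this property. So do parts with $\kappa_j=1$, by Lemma \ref{simple}(b). A part with at most $D$ twin classes has it once its bounded twin classes are moved to $B$. So Lemma \ref{three} shows that a smooth partition exists.

From now on we fix a smooth partition with $|B|$ as small as possible, over all subsequences. It is admissible, so the results above apply to it. Moreover, Lemma \ref{local} now applies to every bounded $X$ whenever $q=\Omega(n)$. So we may, and do, use ``offers $J$'' to mean ``contains $\Omega(n)$ disjoint copies of $J$''.

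\begin{proof}[Proof of Theorem \ref{extend}]
By Lemma \ref{three}, some part $G_j$ is not wild. Let $W_0$ be a twin class of $G_j$ of size $\Omega(n)$ if there is one. Otherwise $G_j$ is tame and we let $W_0=V_j$. Choose $W\subseteq W_0$ of size $\Omega(n)$ whose vertices have the same neighbours in $B$. Every vertex of $V_j$ sees $o(n)$ vertices of $W$ or all but $o(n)$ of them, and the same alternative holds for all the vertices of $W$.

Join the new vertices to $B$ as $W$ is joined. Join them to those vertices of $V_j$ which see most of $W$. Make them a clique if the vertices of $W$ see most of $W$, and a stable set otherwise. Join them arbitrarily to the other parts. This gives $2^{y(n-|V_j|-|B|)}$ graphs, which is enough.

Suppose that one of these graphs contains $H$. By Lemma \ref{local}, we can replace the new vertices of the copy, one at a time, by vertices of $W$ with the same adjacencies to the rest of the copy. This gives a copy of $H$ in $G$, a contradiction.
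\end{proof}

We also record what the minimality of $B$ tells us.

\begin{lemma}\label{bad}
Let $x\in B$ and $j\le l$.
\begin{itemize}
\item[(a)] $V_j$ contains $\Omega(n)$ disjoint homogeneous sets, each made up of $h$ neighbours and $h$ non-neighbours of $x$.
\item[(b)] $G[V_j\cup\{x\}]$ is simple. It is a cograph unless $H=K^-$ and another part offers $E$.
\item[(c)] $\kappa_j<1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\KC(N(x)\cap V_j\mid G_j)=\Omega(n)$, as otherwise we could move $x$ to $V_j$. Split all but a bounded number of the vertices of $V_j$ into homogeneous blocks of a large constant size $M$. If (a) fails, then $x$ has fewer than $h$ neighbours or fewer than $h$ non-neighbours in all but $o(n)$ blocks. Its neighbourhood then takes $O(n\log M/M)+o(n)$ bits, a contradiction.

For (b), we repeat the proof that the parts are simple. In the other parts we use the sets from (a), which provide any required adjacency to $x$. Finally, (c) follows from (b) and Lemma \ref{simple}(b).
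\end{proof}

\section{The Proof of Theorem \ref{colour}}\label{colouring}

Now let $G$ be typical as well as incompressible, and keep our smooth partition. Put $c=\max_j\omega(G_j)$. We show that $\chi(G)=\omega(G)$, in all but one case by colouring $G$ with $c$ colours.

A colouring of $G_j$ is {\em good} if it has $c$ classes of bounded size, some perhaps empty, and for every $x\in B$ there are $\Omega(n)$ classes containing no neighbour of $x$.

\begin{lemma}\label{merge}
If every part has a good colouring, then $\chi(G)=c$.
\end{lemma}

\begin{proof}
For each $x\in B$ in turn, use Lemma \ref{local} to choose an unused class from each part, so that these classes and $x$ form a stable set. Remove these stable sets, and put $c'=c-|B|$.

Suppose that what remains of the first $j$ parts has a $c'$-colouring with bounded classes. Take the first such colouring, for a fixed bound, and the first such colouring of what remains of $G_{j+1}$. Form a bipartite graph on the two sets of classes, joining two classes if their union is stable. By Lemma \ref{local}, its minimum degree is at least $\rho n$ for some constant $\rho>0$. By $(**)$, there is an edge between any two sets of $\rho n$ classes on opposite sides. These two facts imply Hall's condition. Merging classes along a perfect matching colours the first $j+1$ parts, and we are done by induction.
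\end{proof}

We shall use two simple ways to colour a part.
\begin{itemize}
\item[(C1)] If $\omega(G_j)\le c-\Omega(n)$, split the classes of an optimal colouring into pieces whose size is at most a large constant. This leaves $\Omega(n)$ classes empty, so the colouring is good.
\item[(C2)] If $c=\Omega(n)$ and $G_j$ is $P_3$-free, list its cliques one after another and assign the $c$ colours cyclically. The classes are bounded.
\end{itemize}

Call a part {\em full} if $\omega(G_j)=m-o(n)$. In the next two subsections we assume that $H\ne P_4+K_2$, and that $l\ge3$ or $H^*$ is bipartite. Then Lemma \ref{cov}(a) and (f) both apply.

\begin{observation}\label{full}
If a part contains $E$, then no other part offers $E$. If it also contains $P_3$, then every other part is full.
\end{observation}

\begin{proof}
The first statement follows from Lemma \ref{cov}(a). For the second, Lemma \ref{cov}(e) and (f) show that no other part offers a triple. So each other part has a core of size $m-o(n)$, which must be a clique.
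\end{proof}

\subsection{When Some Part is Full}

Here $c=m-o(n)$, so (C1) handles the parts which are not full. Let $G_1$ be full. In any colouring of $G_1$, all but $o(n)$ vertices are alone in their classes. So by Lemma \ref{bad}(a), every $c$-colouring with bounded classes is good. We have such a colouring if $\alpha(G_1)$ is bounded, as $G_1$ is perfect, or if $G_1$ is $P_3$-free.

So suppose that $\alpha(G_1)$ is unbounded and that $G_1$ contains $P_3$. Then every part is full, and every $\tau_j$ is $o(n)$. Thus outcome (ii) of Lemma \ref{three} does not occur. In outcome (iii), the other parts are cliques, and $G_1$ has $n^{0.9}$ disjoint non-edges. It can then be coloured with classes of size at most two using $|V_1|-n^{0.9}$ colours, which is at most $c$ by (\ref{sum}).

It remains to rule out outcome (i). There every $\kappa_j$ is zero, so $\kappa=0$. By Lemmas \ref{simple}(d) and \ref{lower}, every part has at most $D$ twin classes. Hence $G_1$ has a stable twin class $S$ of unbounded size, and $|S|=o(n)$ because $G_1$ is full. We show that enlarging $S$ produces too many $H$-free graphs.

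Let $Z$ consist of $B$ and one vertex from each twin class of each part. Divide each $V_j\setminus Z$ into {\em cells} according to the neighbourhoods in $Z$. Each cell lies within a twin class. Let $n_j=|V_j\setminus Z|$, and let $q_j$ be the number of its cells which are {\em big}, that is, of size $\Omega(n)$. The other cells contain $o(n)$ vertices in total. Hence
\begin{equation}\label{cells}
\KC(G)\le\log\binom{n-|Z|}{n_1,\dots,n_l}+\sum_jn_j\log q_j+\sum_{i<j}n_in_j+o(n).
\end{equation}
Choose a cell $S'\subseteq S$ with at least $h$ vertices. It is not big.

We build graphs on $[n]$ as follows. Keep $G[Z]$, and divide the other vertices into sets of sizes $n_1,\dots,n_l$. Assign each vertex of the $j$th set to a big cell of $V_j$, or, if $j=1$, possibly to $S'$. The edges to $Z$ and within each set are those dictated by the cells. The edges between different sets are arbitrary.

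These graphs are $H$-free. Given a copy of $H$ in one of them, we could map its vertices assigned to $S'$ into $S'$, and then use Lemma \ref{local} to map the others into their big cells one at a time.

Given the $l$ sets, the graph determines the assignment to cells. Each set induces a graph with boundedly many twin classes. A union bound shows that, for most choices of the arbitrary edges, no subgraph with so few twin classes meets two of the sets in $n^{2/3}$ vertices each. A graph with this property arises from only $2^{o(n)}$ divisions into sets. So $\log|\cF_n|$ is at least the right-hand side of (\ref{cells}), with $q_1$ replaced by $q_1+1$, minus $o(n)$. This gives $\log|\cF_n|\ge\KC(G)+\Omega(n)$, contradicting the typicality of $G$.

\subsection{When No Part is Full}

By Observation \ref{full}, each part is $E$-free or $P_3$-free. Some part does not offer $E$ and, being perfect, has a clique of size $\Omega(n)$. So $c=\Omega(n)$, and each part has a $c$-colouring with bounded classes. We are done if $B$ is empty. Assume that it is not, so that every $\kappa_j<1$ by Lemma \ref{bad}(c).

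We claim that every part is stable, or is tame and $E$-free, and that if some part is stable then $H\ne K^-$.

A part which is not full and does not offer $E$ must offer a triple. So if all the parts are $E$-free, they are all tame by Lemma \ref{cov}(e). Suppose instead that $G_1$ contains $E$. Then $G_1$ is $P_3$-free, and every other part offers a triple. If $G_1$ has an edge, then it contains $\coP$, so the other parts offer $\coP$ but not $P_3$.

If $l\ge3$, Lemma \ref{cov}(b) now shows that $G_1$ is stable and $H^*$ is not bipartite. The other parts are $E$-free, and as there are at least two of them they are tame. This proves the claim for $l\ge3$.

Let $l=2$, and suppose that $G_1$ has an edge. Apart from $o(n)$ vertices, $G_2$ is a disjoint union of fewer than $h$ cliques. At least two of them have size $\Omega(n)$, so $G_2$ offers $2K_2$. Lemma \ref{three} shows that, after deleting a bounded set, $G_2$ is $P_3$-free or has at most $D$ twin classes. In either case $\kappa_2=0$.

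Now $H$ has no partition into a clique and a disjoint union of cliques $J$. For if $J$ has at most one edge, we could place it in $G_1$ and the clique in $G_2$. Otherwise we could place a $2K_2$ from $J$ in $G_2$, and the at most two other vertices of $H$ in $G_1$. Counting the graphs which have such a partition gives $\kappa\ge1$. So $\kappa_1=1$, a contradiction.

Thus $G_1$ is stable, $G_2$ is $E$-free, and $\kappa\le\kappa_2<1$. By Lemma \ref{lower}, $H$ is not $K_{3,3}$ minus a matching. So $G_2$ is tame by Lemma \ref{cov}(c), and the claim is proved.

By the claim and Lemma \ref{bad}(b), $G[V_j\cup\{x\}]$ is a cograph for all $j$ and all $x\in B$. A stable part has a good colouring by (C1).

If $G_j$ is complete multipartite and $E$-free, we colour it by its classes. No class contains both a neighbour $a$ and a non-neighbour $b$ of a vertex $x\in B$, since a non-neighbour $b'$ in another class would give an induced path $xab'b$. So the colouring is good, by Lemma \ref{bad}(a).

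Finally, let $G_j$ be a disjoint union of fewer than $h$ cliques. By Lemma \ref{bad}(a), each $x\in B$ has $\Omega(n)$ neighbours and $\Omega(n)$ non-neighbours in one of them. As there is no $P_4$, it has no neighbour in the others. Reserve $\eta n$ different colours for each $x$, where $\eta>0$ is small. In each clique of size $\Omega(n)$, use all of them on non-neighbours of $x$. The remaining vertices can be given unreserved colours, and the colouring is good.

\subsection{The Remaining Small Graphs}

Suppose that $l=2$ and $H^*$ is not bipartite. Then $H$ contains $C_5$. Graphs with a partition into a stable set and a complete multipartite graph are perfect \cite{PS92}, and hence $H$-free. So $\kappa\ge1$.

Every pair of triples covers. This follows from Lemma \ref{cov}(b) and (e), and from the proof of (f), since $H^*$ has at most one vertex of degree one. So if one part offers a triple, the other is homogeneous, and (\ref{sum}) gives outcome (iii) of Lemma \ref{three}. If neither does, then (ii) fails, and (i) would give $\kappa=0$. Thus we may assume that $\kappa_1=1$, $\tau_1\ge n^{0.9}$, and $G_2$ is homogeneous. By Lemma \ref{bad}(c), $B$ is empty.

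If $G_2$ is a clique, then $G_1$ has a $c$-colouring with classes of size at most two, and Lemma \ref{merge} applies. Suppose that $G_2$ is stable. We can write $H^*$ as a five-cycle $v_1\dots v_5$ and a vertex $w$ with $N(w)\subseteq\{v_2,v_5\}$. The stable set $\{w,v_1,v_3\}$ shows that $(E,\coP)$ covers. So $G_1$ is complete multipartite, and $G$ is perfect.

Lastly, let $H=P_4+K_2$. This graph has no partition into a complete multipartite graph and the complement of a matching. Indeed, both pieces would have three vertices and the second would be $P_3$, leaving $\coP$. Counting the graphs which have such a partition gives $\kappa\ge\frac32$. So we are in outcome (i) of Lemma \ref{three}, each $\kappa_j\ge\frac12$, and both parts are tame.

A tame part which does not offer $E_3$ has $\kappa_j\le\frac12$. It is either $P_3$-free with all but $o(n)$ vertices in two cliques, or complete multipartite with all but $o(n)$ vertices in classes of size at most two. As $(E_3,E_3)$ covers, we may assume that $G_1$ offers $E_3$ and $G_2$ is $E_3$-free. Then $c=\Omega(n)$ and $\kappa_1=1$, so $B$ is empty. If $G_1$ is complete multipartite, then $\kappa_1=1$ forces it to have $o(n)$ classes, and we use (C1). Otherwise we use (C2). Lemma \ref{merge} completes the proof of Theorem \ref{colour}. \qed

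\section{Why $C_6$ is an Exception}\label{secsix}

We now prove Theorem \ref{six}. In this section, short cycles and paths in sparse graphs need not be induced, and ``girth five'' means girth at least five. Our starting point is the following result of Reed.

\begin{theorem}[\cite{R}]\label{reed}
Almost every $C_6$-free graph has a partition into a stable set and a set inducing the complement of a graph of girth five. Every graph with such a partition is $C_6$-free.
\end{theorem}

We show that a typical graph of girth five has no stable set containing half of its vertices, by comparing two counts.

\begin{lemma}\label{many}
For large $n$, at least $2^{0.4799n^{3/2}}$ graphs on $[n]$ have girth five.
\end{lemma}

\begin{lemma}\label{few}
For large $n$, at most $2^{0.4797n^{3/2}}$ graphs on $[n]$ have no four-cycle and have a stable set of size at least $0.4995n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{six}]
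By Lemma \ref{many}, there are at least $2^{\lfloor n^2/4\rfloor+0.4799\lfloor n/2\rfloor^{3/2}}$ $C_6$-free graphs on $[n]$. Consider a partition as in Theorem \ref{reed}, in which the graph $F$ of girth five has $p$ vertices. There are $2^{O(n^{3/2})}$ choices for the partition and $F$ (see Theorem \ref{ms} below). So the graphs with $|p-n/2|>n^{0.8}$ are negligible. By Lemma \ref{few}, so are those with $\alpha(F)\ge0.4995p$. For the remaining graphs $G$ we have $\omega(G)\le0.4995p+1$. Since $F$ has no triangle, $\chi(G)\ge p/2$. This gives the lower bound.

The average degree of $F$ is at most $\sqrt p$. Shearer \cite{Sh} proved that a triangle-free graph with $p$ vertices and average degree at most $d$ has a stable set of size $(1-o(1))p\ln d/d$. So $\omega(G)\ge(\frac12-o(1))\sqrt p\ln p$, which gives $p\le(1+o(1))\omega(G)^2/\ln^2\omega(G)$. A maximal matching of $F$ misses at most $\omega(G)$ vertices, so $\chi(G)\le1+(p+\omega(G))/2$. This gives the upper bound.
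\end{proof}

The use of the degree bound in the second paragraph is familiar from work on the Ramsey number $r(C_4,K_t)$; see \cite{CLRZ}. The next proof adapts a blow-up construction of Morris and Saxton \cite{MS}.

\begin{proof}[Proof of Lemma \ref{many}]
For a prime $q$, the orthogonal polarity graph has $q^2+q+1$ vertices, no four-cycle, and $(\frac16+o(1))q^3$ triangles. These triangles are edge-disjoint. Choose $q=(1-o(1))\sqrt{n/2}$ with $2(q^2+q+1)\le n$. Replace each vertex by a pair, and each edge of a triangle by one of the seven matchings between the corresponding pairs. No vertex has two neighbours in one pair, so no four-cycle arises.

Of the $7^3$ choices for a given triangle, $8\cdot2^3-4=60$ create a triangle, and $283$ do not. So we obtain $283^{(1+o(1))n^{3/2}/(12\sqrt2)}$ graphs of girth five. Finally, $\log283/(12\sqrt2)>0.47992$.
\end{proof}

For Lemma \ref{few} we need two container theorems and an entropy inequality. The idea of setting aside heavily overlapping four-cycles while building containers appears in Yang's recent work on counting graphs with no four-cycle \cite{Y1,Y2}. We give a self-contained version, which also takes account of the stable set.

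\begin{theorem}[\cite{MS}, Theorem 1.2]\label{ms}
For every $\eta>0$ there is an $M$ with the following property. For large $n$ there are at most $2^{\eta n^{3/2}}$ graphs on $[n]$, each with at most $Mn^{3/2}$ edges, such that every graph on $[n]$ with no four-cycle is a subgraph of one of them.
\end{theorem}

\begin{theorem}[\cite{BMS}, Proposition 3.1]\label{bms}
For every $A>0$ there is a $\xi>0$ with the following property. Let $0<\sigma<1$, and consider a $4$-uniform hypergraph with $N$ vertices and $e>0$ edges, in which every $i$ vertices lie in at most $A\sigma^{i-1}e/N$ edges for $1\le i\le4$. Then its independent sets lie in a family of at most $\sum_{i\le3\sigma N}\binom Ni$ sets, each of size at most $(1-\xi+3\sigma)N$.
\end{theorem}

We write $\Ent$ for Shannon entropy and $\phi$ for the binary entropy function.

\begin{lemma}\label{entropy}
Let $X_1,\dots,X_r$ be the indicators of disjoint events with probabilities $p_1\le\dots\le p_r$. Then $\sum_j\Ent(X_j\mid X_1,\dots,X_{j-1})^2\le1.47$.
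\end{lemma}

\begin{proof}
Call the sum $\Phi$, and put $x=p_1$. If $x>\frac12$ then $r=1$ and $\Phi\le1$. In general $\Phi=\phi(x)^2+(1-x)^2\Phi'$, where $\Phi'$ is the sum for the remaining events conditioned on $X_1=0$. Their first probability is at least $x/(1-x)$.

In each row of the table, the bound on $\Phi'$ comes from the earlier cases. We bound $\phi$ by its tangent at $x_0$. The resulting bound on $\Phi$ is convex in $x$, so it is enough to evaluate it at the ends of the range.
\[
\begin{array}{c|c|c|c|c}
\text{range of }x&\Phi'\le&x_0&\text{bounds at the ends}&\Phi\le\\ \hline
(1/3,1/2]&1&2/5&1.313,\ 1.310&1.315\\
(1/4,1/3]&1.315&1/3&1.437,\ 1.428&1.44\\
(1/5,1/4]&1.44&1/4&1.458,\ 1.469&1.47
\end{array}
\]
For $x\le\frac15$, induction on $r$ reduces the lemma to $\phi(x)^2\le1.47\,x(2-x)$. The function $\phi(x)^2/x$ is increasing on $(0,\frac15]$, because there $2x\phi'(x)-\phi(x)=-x\log x+(1+x)\log(1-x)>0$. So it is enough to check $x=\frac15$, where $\phi(x)^2<0.522<1.47\cdot0.36$.
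\end{proof}

\begin{proof}[Proof of Lemma \ref{few}]
Fix a small $\eta>0$. Take $M$ from Theorem \ref{ms}, take $\xi$ from Theorem \ref{bms} for $A=2M/\eta$, and let $\sigma$ be small in terms of these. A {\em cherry} is a path with two edges. For a graph $\Gamma$ on $[n]$, choose a maximal family $\cC(\Gamma)$ of its four-cycles such that each edge lies in at most $\lceil\sqrt n\rceil$ of them and each cherry in at most $\lceil\sigma\sqrt n\rceil$. An edge or cherry attaining its bound is {\em saturated}.

Start with the graphs of Theorem \ref{ms}. Whenever one of our graphs has $|\cC(\Gamma)|\ge\eta n^2$, apply Theorem \ref{bms} to the hypergraph $\cC(\Gamma)$ on $E(\Gamma)$, and replace $\Gamma$ by the resulting subgraphs. Such a $\Gamma$ has at least $\eta n^{3/2}$ edges, and each step removes at least a proportion $\xi/2$ of them. So the number of rounds is bounded independently of $\sigma$. If $\sigma$ is small enough, we end with at most $2^{2\eta n^{3/2}}$ graphs $\Gamma$, each with $|\cC(\Gamma)|<\eta n^2$. Every graph with no four-cycle is a subgraph of one of them.

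Fix one such $\Gamma$, and write $\cC=\cC(\Gamma)$. Delete its at most $4\eta n^{3/2}$ saturated edges to obtain $\Gamma'$. There are $O(n^{3/2})$ saturated cherries, and each edge $uv$ lies in at most $2/\sigma$ of those with middle vertex $v$. Every four-cycle of $\Gamma'$ belongs to $\cC$ or contains a saturated cherry.

Call a pair of vertices {\em heavy} if it has $t\ge n^{1/3}$ common neighbours in $\Gamma'$. For a heavy pair, either $t/2$ of the cherries joining it are saturated, or it is a diagonal of at least $t^2/10$ cycles of $\cC$. Hence the sum of $t$ over all heavy pairs is $O(n^{5/3})$, and there are $O(n^{4/3})$ heavy pairs. Also, the number of four-cycles of $\Gamma'$ with no heavy diagonal is at most $|\cC|+O(n^{3/2+1/3})\le2\eta n^2$.

Fix a set $S$ of size $\lceil0.4995n\rceil$, and let $T=[n]\setminus S$. Let $\cG$ be the family of subgraphs of $\Gamma'$ which have no edge inside $S$ and no cherry whose ends form a heavy pair. Consider a subgraph of $\Gamma$ which has no four-cycle and in which $S$ is stable. It has at most one cherry joining each heavy pair. So deleting its saturated edges and $O(n^{4/3})$ other edges gives a member of $\cG$. There are therefore at most $2^{5\eta n^{3/2}}|\cG|$ such subgraphs.

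Choose a member of $\cG$ uniformly at random. Order the edges of $\Gamma'$ by increasing probability of being present. Let $z_e\le1$ be the entropy of the indicator of $e$, conditioned on the indicators of all earlier edges, and let $z_e=0$ for pairs not in $\Gamma'$. Then $\log|\cG|=\sum_ez_e$, and $z_e=0$ for pairs inside $S$.

Let $v,w$ be a pair which is not heavy. From their common neighbourhood in $\Gamma'$, remove one vertex of each pair which is not heavy. Each removal corresponds to a four-cycle with diagonal $vw$ and no heavy diagonal. Let $Q$ be the set which remains. A member of $\cG$ has at most one edge from $v$ to $Q$, and at most one from $w$ to $Q$. Conditioning does not increase entropy, so Lemma \ref{entropy} and the Cauchy--Schwarz inequality give $\sum_{u\in Q}z_{uv}z_{uw}\le1.47$. Put $d(u)=\sum_{v\in T}z_{uv}$. Summing over all $v,w\in T$, we get
\[
\sum_ud(u)^2\le1.47|T|^2+8\eta n^2+O(n^{5/3}).
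\]
One more application of the Cauchy--Schwarz inequality gives
\[
\log|\cG|=\sum_{u\in S}d(u)+\frac12\sum_{u\in T}d(u)\le\Big(|S|+\frac{|T|}4\Big)^{1/2}\Big(\sum_ud(u)^2\Big)^{1/2}\le(0.4796+O(\eta))n^{3/2},
\]
since $\sqrt{0.624625}\cdot\sqrt{1.47}\cdot0.5005<0.4796$. Summing over $\Gamma$ and $S$, and taking $\eta$ small, proves the lemma.
\end{proof}

\section{What Remains Open for $C_6$}\label{open}

Theorem \ref{main} is a complete answer for triangle-free graphs, but the bounds in Theorem \ref{six} are far apart. We have not tried to optimize the constant $1.001$. We could not decide whether $\chi/\omega$ is unbounded for typical $C_6$-free graphs, which would follow if typical graphs of girth five had only sublinear stable sets. In the other direction, a bounding function $w^{2-\eps}$ would require stable sets of size $p^{1/2+\Omega(1)}$ in typical $p$-vertex graphs of girth five. That is closely related to the conjecture of Erd\H{o}s that $r(C_4,K_t)\le t^{2-\Omega(1)}$.

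\begin{thebibliography}{99}

\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, {\em J. Combin. Theory Ser. B} 101 (2011), 85--110.

\bibitem{BB} J. Balogh and J. Butterfield, Excluding induced subgraphs: critical graphs, {\em Random Structures Algorithms} 38 (2011), 100--120.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, {\em J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{CLRZ} Y. Caro, Y. Li, C. Rousseau and Y. Zhang, Asymptotic bounds for some bipartite graph: complete graph Ramsey numbers, {\em Discrete Math.} 220 (2000), 51--56.

\bibitem{CGTT} F. Chung, A. Gy\'arf\'as, Z. Tuza and W. Trotter, The maximum number of edges in $2K_2$-free graphs of bounded degree, {\em Discrete Math.} 81 (1990), 129--135.

\bibitem{EKR} P. Erd\H{o}s, D. Kleitman and B. Rothschild, Asymptotic enumeration of $K_n$-free graphs, {\em Atti dei Convegni Lincei} 17 (1976), 19--27.

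\bibitem{LV} M. Li and P. Vit\'anyi, {\em An Introduction to Kolmogorov Complexity and Its Applications}, third edition, Springer, 2008.

\bibitem{MS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, {\em Adv. Math.} 298 (2016), 534--580.

\bibitem{NY1} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.

\bibitem{NY2} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. II. Exotic examples, arXiv:2007.00688.

\bibitem{PS91} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs: quadrilaterals, {\em Random Structures Algorithms} 2 (1991), 55--71.

\bibitem{PS92} H. J. Pr\"omel and A. Steger, Almost all Berge graphs are perfect, {\em Combin. Probab. Comput.} 1 (1992), 53--79.

\bibitem{R} B. Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.

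\bibitem{RY} B. Reed and Y. Yuditsky, The asymptotic $\chi$-boundedness of hereditary families, arXiv:2506.01070.

\bibitem{RYT} B. Reed and Y. Yuditsky, Typical $T$-free graphs, arXiv:2506.01067.

\bibitem{Sh} J. Shearer, A note on the independence number of triangle-free graphs, {\em Discrete Math.} 46 (1983), 83--87.

\bibitem{Y1} T. Yang, The number of $C_4$-free graphs, arXiv:2610.39595.

\bibitem{Y2} T. Yang, Hypergraph containers with deferred constraints, arXiv:2611.39808.

\end{thebibliography}

\end{document}
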